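\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Econ}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf 1}
\newcommand{\zero}{\mathbf 0}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\cvh}{cvh}

\title{\bfseries Optimal Coalition Sizes for the Edgeworth Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barman and Echenique showed that, in a replica economy with $h$ types, $\ell$ goods and $\alpha$-strongly concave utilities, an allocation is $\ep$-Walrasian if it survives all coalitions up to a size that grows as $h^2/(\alpha\ep^2)$. We prove that, under their assumptions and for small $\ep$, the size required is
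$\Theta\bigl(h\min\{h,\sqrt\ell\}/(\ell\sqrt\alpha\,\ep)\bigr)$, with absolute constants in both directions. For arbitrary convex preferences we show that size $O(h+Rh/\ep)$ suffices, where $R$ is the largest Euclidean norm of a net trade. This bound does not involve the number of goods, and its dependence on $R$ and $\ep$ is optimal.
\end{abstract}

\section{Introduction}

We determine how large blocking coalitions must be for bargaining to produce an approximate Walrasian equilibrium. Edgeworth conjectured that recontracting in a large economy leaves only the competitive outcomes, and Debreu and Scarf~\cite{DS} proved this for replica economies. Their theorem lets coalitions of every size form. Since large groups are hard to organize, one would like to know how much of the conclusion remains when a coalition can have at most $\kappa$ members. The allocations that no such coalition blocks form the \emph{$\kappa$-core}.

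Barman and Echenique~\cite{BE} gave an answer with a guarantee for every consumer. Suppose that there are $h$ types and $\ell$ goods, and that the utilities are normalized, $\lambda$-Lipschitz and $\alpha$-strongly concave. They proved that the allocations in the $\kappa$-core are $\ep$-Walrasian once
\[
\kappa\ \ge\ \frac{16}{\alpha}\Bigl(\frac{\lambda\ell h}{\ep}+\frac{h^2}{\ep^2}\Bigr).
\]
Their proof turns a fractional blocking coalition into an actual one by means of the approximate Carath\'eodory theorem. Theirs is the closest work to the present paper, and we keep its model and its notion of approximate equilibrium.

An older line of work rounds with the Shapley--Folkman theorem. Anderson~\cite{A78} showed that a core allocation admits prices at which the consumers' competitive gaps sum to at most $2\ell M$, where $M$ is the largest amount of a good that one consumer owns. Mas-Colell~\cite{MC} built on this argument to bound the size of blocking coalitions, with the error averaged over consumers. Neither result needs replicas or convexity. An equal-treatment allocation in the $\kappa$-core is in the core of the $\lfloor\kappa/h\rfloor$-th replica, so Anderson's theorem already implies that $\kappa=O(h+\ell Mh^2/\ep)$ suffices. Under the assumptions of~\cite{BE} this gives $O(h+\ell h^2/(\sqrt\alpha\,\ep))$. For smooth economies, Debreu~\cite{D75} obtained a rate of convergence for the full core, and Anderson~\cite{A87} showed that well-chosen prices make the gap shrink quadratically.

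Thus the exponents $1/\ep$ in general, and $1/\sqrt\ep$ under smoothness, can be traced to the classical literature, and we do not claim them as new. Our contribution is the optimal dependence on all the parameters together, the matching lower bounds, and bounds that are free of the number of goods. To our knowledge none of these was known.

\subsection{Informal statement of the results}

Write
\begin{equation}\label{eq:Gamma}
\Gamma:=\frac{\min\{h,\sqrt\ell\}}{\ell}\cdot\frac{h}{\sqrt\alpha\,\ep}.
\end{equation}
Our main result (Theorem~\ref{thm:main}) is that, under the assumptions of Barman and Echenique, coalitions of size $2h+6\Gamma$ suffice. For $\ell\ge3$ and small $\ep$, coalitions of size below $\Gamma/4000$ do not. The leading term is smaller than the square root of the bound in~\cite{BE}. It is also smaller than the bound that follows from Anderson's theorem, by a factor of order at least $h\ell^{3/2}$.

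Strong concavity is a cardinal assumption, and it is restrictive when combined with the normalization in~\cite{BE}. Our second result (Theorem~\ref{thm:convex}) drops both. If preferences are monotone and convex, then any size above $2h+8Rh/\ep$ suffices, where $R$ bounds the Euclidean norm of the net trades. Since $R\le\sqrt\ell\,hM$, this improves the leading term of the Anderson bound by a factor of order at least $\sqrt\ell$. The factor is of order $h\sqrt\ell$ when no one consumes more than $O(M)$ of any good. Theorem~\ref{thm:hadamard} gives a matching lower bound.

Both results come from one reduction. We add a full copy of the economy to a fractional blocking coalition, which costs nothing because net trades sum to zero. What then has to be rounded is a combination of the trades that consumers \emph{actually make}, and not of the possibly enormous trades that they would like to make. This is a problem in discrepancy theory. For the second result we solve it with the recent proof of the Koml\'os conjecture by Guo, Fang and Lu~\cite{GFL}. The main result does not depend on that theorem.

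Section~\ref{sec:ext} gives two extensions: an explicit $1/\sqrt\ep$ bound at smooth interior allocations, and a bound that is free of $\ell$ for economies with neither replicas nor convex preferences.

\section{Notation and Preliminaries}\label{sec:notation}

\noindent{\bf Conventions.} Vector inequalities are componentwise, and $y\ll y'$ means strict inequality in every component. We write $\|\cdot\|$ for the Euclidean norm, $e_j$ for the unit vectors, $\one$ for the all-ones vector, $\Delta$ for the probability simplex in $\R^\ell$, and $\cvh$ for the convex hull.

\medskip
\noindent{\bf Economies and the core.} An exchange economy $\Econ=((u_t,\omega_t))_{t\in[h]}$ has $h\ge2$ consumers, with utilities $u_t:\R^\ell_+\to\R$ and endowments $\omega_t\in\R^\ell_+$. The total endowment is $\Omega=\sum_t\omega_t$. All utilities are \emph{monotone}: they are nondecreasing, and $y\ll y'$ implies $u_t(y)<u_t(y')$. An \emph{allocation} is a tuple $x=(x_t)_t$ of bundles in $\R^\ell_+$ with sum $\Omega$. Its \emph{net trades} are $\xi_t=x_t-\omega_t$, so that $\sum_t\xi_t=\zero$.

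A nonempty set of consumers \emph{blocks} $x$ if it can redistribute its own endowments so that every member is strictly better off than under $x$. The \emph{$\kappa$-core} consists of the allocations that no set of at most $\kappa$ consumers blocks.

\medskip
\noindent{\bf Replicas.} The economy $\Econ^n$ has $n$ consumers of each type $t\in[h]$. As in the theorem of~\cite{BE}, we consider equal-treatment allocations of $\Econ^n$, and we identify them with allocations of $\Econ$. With strictly concave utilities and $\kappa\ge h$, every allocation in the $\kappa$-core has this form~\cite{DS,BE}.

\medskip
\noindent{\bf Strongly concave economies.} We call $\Econ$ \emph{strongly concave}, with parameters $\alpha,\lambda,\ep>0$, if it satisfies the assumptions of~\cite{BE}. That is, each $u_t$
\begin{itemize}
\item is concave, strictly increasing, continuously differentiable and $\lambda$-Lipschitz;
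\item takes values in $[0,1)$ on the feasible bundles $\zero\le y\le\Omega$;
\item satisfies $u_t(y')\le u_t(y)+\nabla u_t(y)\cdot(y'-y)-\frac\alpha2\|y'-y\|^2$ for all bundles $y,y'$ within distance $r$ of $\omega_t$, where $\alpha r^2\ge2+2\ep\lambda\ell/h$.
\end{itemize}
We put $\rho=\sqrt{2/\alpha}$, so that $r\ge\rho$.

\medskip
\noindent{\bf Approximate equilibrium.} Following~\cite{BE}, an allocation $x$ is \emph{$\ep$-Walrasian} if there is $p\in\Delta$ such that, for every $t$,
\begin{itemize}
\item[(i)] $|p\cdot\xi_t|\le\ep$, and
\item[(ii)] $u_t(y)>u_t(x_t)$ implies $p\cdot y>p\cdot\omega_t-\ep/h$.
\end{itemize}

\noindent{\bf Acceptable trades and the gap.} Given $x$, the set of \emph{acceptable trades} of type $t$ is
\[
A_t=\{z\in\R^\ell:\ \omega_t+z\ge\zero,\ u_t(\omega_t+z)\ge u_t(x_t)\}.
\]
It contains $\xi_t$, and it is convex if $u_t$ is quasiconcave. The \emph{gap} of type $t$ at prices $p$ and the gap of $x$ are
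\[
g_t(p)=\sup_{z\in A_t}(-p\cdot z),\qquad G(x)=\inf_{p\in\Delta}\max_t g_t(p).
\]
These are finite, because $z\ge-\omega_t$ on $A_t$.

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[(a)] If the members of a set of consumers have acceptable trades whose sum is $\ll\zero$, then the set blocks $x$.
\item[(b)] If $G(x)<\ep/h$, then $x$ is $\ep$-Walrasian. If $G(x)>\ep/h$, then it is not.
\item[(c)] If $z_t\in A_t$, $a_t\ge0$ and $\sum_ta_tz_t\le-D\one$ with $D>0$, then $G(x)\ge D/\sum_ta_t$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The set is nonempty, since the sum is nonzero. Dividing the surplus equally makes every member strictly better off.

(b) Suppose that $g_t(p)<\ep/h$ for all $t$. Then (ii) holds, and $p\cdot\xi_t>-\ep/h$ for all $t$. The numbers $p\cdot\xi_t$ sum to zero, so (i) holds too. Conversely, suppose that $p$ satisfies (ii). Applying it to $\omega_t+z+s\one$, with $z\in A_t$ and $s\downarrow0$, gives $g_t(p)\le\ep/h$.

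(c) For every $p\in\Delta$ we have $\sum_ta_tg_t(p)\ge-p\cdot\sum_ta_tz_t\ge D$.
\end{proof}

\section{A Sharp Core Convergence Theorem}

We first recall the statement that we improve.

\begin{theorem}[Barman and Echenique~\cite{BE}]\label{thm:BE}
In a strongly concave economy, an allocation in the $\kappa$-core of $\Econ^n$ is $\ep$-Walrasian if $n\ge\kappa\ge\frac{16}{\alpha}\bigl(\frac{\lambda\ell h}{\ep}+\frac{h^2}{\ep^2}\bigr)$.
\end{theorem}

\begin{theorem}[Main Result]\label{thm:main}
Let $\Gamma$ be as in~\eqref{eq:Gamma}.
\begin{itemize}
\item[(a)] In a strongly concave economy, an allocation in the $\kappa$-core of $\Econ^n$ is $\ep$-Walrasian if
\[
n\ \ge\ \kappa\ \ge\ \min\Bigl\{2h+6\Gamma,\ \sqrt{\tfrac8\alpha}\,\frac h\ep\Bigr\}.
\]
\item[(b)] Let $h\ge2$, $\ell\ge3$ and $\alpha,\ep>0$, and let $\kappa$ be an integer with $2\ell\le\kappa<\Gamma/4000$. There is a strongly concave economy with these parameters and with $\lambda=16\sqrt{\alpha\ell}$, together with an allocation that is in the $\kappa$-core of every replica and is not $\ep$-Walrasian.
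\end{itemize}
\end{theorem}

The least sufficient coalition size is therefore $\Theta(\Gamma)$ as soon as $\Gamma$ exceeds a constant multiple of $h+\ell$. Part (a) implies Theorem~\ref{thm:BE} for all values of the parameters, since the hypothesis of that theorem gives $\kappa\ge\sqrt\kappa\ge4h/(\sqrt\alpha\,\ep)$.

\begin{theorem}[Convex Preferences]\label{thm:convex}
Let the utilities be monotone and quasiconcave. Let $x$ be in the $\kappa$-core of $\Econ^n$, where $n\ge\kappa>2h$, and put $R=\max_t\|x_t-\omega_t\|$. Then
\[
G(x)\le\frac{3\sqrt{2\pi}\,R}{\kappa-2h}.
\]
In particular, $x$ is $\ep$-Walrasian if $\kappa>2h+8Rh/\ep$.
\end{theorem}

Section~\ref{sec:sep} obtains prices from the absence of fractional blocking coalitions. Section~\ref{sec:red} reduces the passage from fractional to actual coalitions to a rounding property of the net trades. Sections~\ref{sec:pfmain} and~\ref{sec:pfconvex} verify this property under the two sets of assumptions. Theorem~\ref{thm:main}(b) is proved in Section~\ref{sec:lower}.

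\subsection{Separation}\label{sec:sep}

The first lemma is a weighted form of the separation argument used in~\cite{DS,A78,BE}.

\begin{lemma}\label{lem:sep}
Let $W\subseteq\R^h_+$ be nonempty and convex, and let $D\ge0$. Suppose that there are no $a\in W$ and $z_t\in\cvh(A_t)$ with $\sum_ta_tz_t\ll-D\one$. Then some $p\in\Delta$ satisfies $\sum_ta_tg_t(p)\le D$ for all $a\in W$.
\end{lemma}

\begin{proof}
The set $C=\{\sum_ta_tz_t:a\in W,\ z_t\in\cvh(A_t)\}$ is convex, because $W$ is convex and a nonnegative combination of two points of $\cvh(A_t)$ is a multiple of a point of $\cvh(A_t)$. It is disjoint from the open convex set $O=\{v:v\ll-D\one\}$. Hence some $p\ne\zero$ has $p\cdot v\le p\cdot c$ for all $v\in O$ and $c\in C$. Since $O$ is unbounded below in every coordinate, $p\ge\zero$, and we can scale $p$ into $\Delta$. Then $-p\cdot c\le D$ on $C$. Now take the supremum over each $z_t\in A_t$ separately.
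\end{proof}

\subsection{Lemma for $\kappa$-Core Allocations}\label{sec:red}

\begin{definition}
An allocation $x$ is \emph{$(D,s)$-roundable}, for $D\ge0$ and an integer $s\ge0$, if the following holds. For every $f\in[0,1]^h$ there is a list of at most $s$ acceptable trades, in which types may be repeated, whose sum is at most $\sum_tf_t\xi_t+D\one$.
\end{definition}

The next proof mixes a blocking trade with the trade that the consumer already makes. This device goes back at least to Vind~\cite{V}.

\begin{lemma}\label{lem:core}
Let the utilities be quasiconcave. Let $x$ be $(D,s)$-roundable and in the $\kappa$-core of $\Econ^n$, where $n\ge\kappa>h+s$. Then $G(x)\le D/(\kappa-h-s)$.
\end{lemma}

\begin{proof}
Put $k=\kappa-h-s$ and $W=\{a\in\R^h_+:\sum_ta_t=k\}$. Suppose that $\sum_ta_tz_t\ll-D\one$ for some $a\in W$ and $z_t\in A_t$. Write $f_t=a_t-\lfloor a_t\rfloor$, and form a coalition from three groups:
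\begin{enumerate}
\item $\lfloor a_t\rfloor$ consumers of each type $t$, each making the trade $z_t$;
\item one consumer of each type $t$, making the trade $f_tz_t+(1-f_t)\xi_t$, which is acceptable because $A_t$ is convex;
\item at most $s$ consumers, making the trades that roundability provides for $f$.
\end{enumerate}
The coalition has at most $k+h+s=\kappa\le n$ members, so $\Econ^n$ has enough consumers of each type. Since $\sum_t\xi_t=\zero$, the trades of the first two groups sum to $\sum_ta_tz_t-\sum_tf_t\xi_t$. With the third group, the total is at most $\sum_ta_tz_t+D\one\ll\zero$. By Lemma~\ref{lem:basic}(a) the coalition blocks $x$, a contradiction.

Thus Lemma~\ref{lem:sep} applies. Taking $a=ke_t$ in its conclusion gives $g_t(p)\le D/k$ for every $t$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(a)}\label{sec:pfmain}

Strong concavity enters only through the following lemma.

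\begin{lemma}\label{lem:sc}
In a strongly concave economy, $u_t(\omega_t+v)\ge u_t(\omega_t)+1$ whenever $v\ge\zero$ and $\|v\|_1\ge\rho$. Consequently $\|\Omega\|_1<2\rho$, and the trade $q=(\rho/\ell)\one$ is acceptable to every type at every allocation.
\end{lemma}

\begin{proof}
Apply strong concavity with $y=\omega_t+\rho e_j$ and $y'=\omega_t$. Since the gradient is nonnegative and $\alpha\rho^2/2=1$, we get $u_t(\omega_t+\rho e_j)\ge u_t(\omega_t)+1$. Concavity extends this to all $v\ge\zero$ with $\|v\|_1=\rho$, and monotonicity extends it to $\|v\|_1\ge\rho$.

Utilities of feasible bundles lie in $[0,1)$. Hence $q$ is acceptable, and $\|\Omega-\omega_t\|_1<\rho$ for each $t$. Finally, $\zero\le\Omega\le(\Omega-\omega_1)+(\Omega-\omega_2)$.
\end{proof}

\begin{lemma}\label{lem:round}
In a strongly concave economy, every allocation is $(D,h)$-roundable with $D=\rho\min\{h,4\sqrt\ell\}/\ell$.
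\end{lemma}

\begin{proof}
Fix $f\in[0,1]^h$. For $b\in[0,1]^h$, let $\varphi(b)$ be the number of coordinates of $b$ in $(0,1)$. For each $t$ with $b_t>0$, take the acceptable trade $b_t\xi_t+(1-b_t)q$. There are at most $h$ of these trades, and their sum is at most
\begin{equation}\label{eq:round}
\sum_tb_t\xi_t+\varphi(b)\frac\rho\ell\one.
\end{equation}
The choice $b=f$ gives the error $h\rho/\ell$.

For the other bound, let $J=\{j:\Omega_j>\rho/\sqrt\ell\}$. Lemma~\ref{lem:sc} gives $|J|<2\sqrt\ell$. Let $b$ be a vertex of the polytope
\[
\Bigl\{b\in[0,1]^h:\ \sum_t(b_t-f_t)\xi_{t,j}=0\text{ for all }j\in J\Bigr\},
\]
which is nonempty because it contains $f$. The polytope is cut from the cube by $|J|$ equations, so $\varphi(b)\le|J|$. For $j\notin J$,
\[
\sum_t(b_t-f_t)\xi_{t,j}\le\sum_t(x_{t,j}+\omega_{t,j})=2\Omega_j\le\frac{2\rho}{\sqrt\ell}.
\]
Hence~\eqref{eq:round} is at most $\sum_tf_t\xi_t+(4\rho/\sqrt\ell)\one$.
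\end{proof}

Now let $x$ be in the $\kappa$-core of $\Econ^n$, with $n\ge\kappa$. Suppose first that $\kappa\ge2h+6\Gamma$. The number $D$ in Lemma~\ref{lem:round} is at most $4\sqrt2\,\Gamma\ep/h$. Lemma~\ref{lem:core} then gives $G(x)\le(4\sqrt2/6)\,\ep/h<\ep/h$.

Suppose next that $\kappa\ge\sqrt{8/\alpha}\,h/\ep=2\rho h/\ep$. Here we simply drop the fractional consumers, as Anderson~\cite{A78} does. Let $W=\{a\in\R^h_+:\sum_ta_t=\kappa\}$, and take $a\in W$ and $z_t\in A_t$. Since $z_t\ge-\omega_t$,
\[
\sum_t\lfloor a_t\rfloor z_t\le\sum_ta_tz_t+\Omega.
\]
No coalition of size at most $\kappa$ blocks, so we cannot have $\sum_ta_tz_t\ll-\|\Omega\|_\infty\one$. Lemmas~\ref{lem:sep} and~\ref{lem:sc} give $G(x)\le\|\Omega\|_\infty/\kappa<2\rho/\kappa\le\ep/h$.

In both cases $x$ is $\ep$-Walrasian, by Lemma~\ref{lem:basic}(b). \qed

\begin{remark}
It may be surprising that $\Gamma$ decreases with $\ell$. Lemma~\ref{lem:sc} explains why: the assumptions force every good to be desirable, so a small amount of each of many goods buys any consumer's consent. The lemma also gives $\lambda\ge1/\|q\|=\sqrt{\alpha\ell/2}$. The Lipschitz constant in Theorem~\ref{thm:main}(b) is thus of the smallest order that the assumptions allow.
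\end{remark}

\subsection{Proof of Theorem~\ref{thm:convex}}\label{sec:pfconvex}

We use the following theorem, which was conjectured by Koml\'os. Put $K=3\sqrt{2\pi}<7.52$.

\begin{theorem}[Guo, Fang and Lu~\cite{GFL}]\label{thm:komlos}
For any $v_1,\dots,v_N\in\R^d$ with $\|v_i\|\le1$ there are signs $\sigma_i\in\{-1,1\}$ with $\|\sum_i\sigma_iv_i\|_\infty\le K$.
\end{theorem}

Karingula and Lovett~\cite{KL} give an elementary proof with the constant $36$, and Akbas and Sra~\cite{AS} lower the constant to $6.9013$. Either constant can replace $K$ below, with corresponding changes in the numerical bounds.

The passage from signs to selections is the halving argument of Lov\'asz, Spencer and Vesztergombi~\cite{LSV}, in the form for sets found in~\cite{BDGL,AB}. We include it for completeness.

\begin{lemma}\label{lem:select}
Let $V_1,\dots,V_N\subseteq\R^d$ have Euclidean diameter at most $\Lambda$, and let $v_i\in\cvh(V_i)$. There are $w_i\in V_i$ with $\|\sum_i(w_i-v_i)\|_\infty\le K\Lambda$.
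\end{lemma}

\begin{proof}
We may assume that each $V_i$ is finite. There are then finitely many selections, so by approximation we may also assume that each $v_i$ is the average of a list of $2^k$ points of $V_i$, for a common $k$.

Split every list into pairs $(w,w')$, and apply Theorem~\ref{thm:komlos} to all the vectors $(w-w')/2^k$, which have norm at most $\Lambda/2^k$. Keep $w$ from a pair if its sign is $+1$, and $w'$ otherwise. This halves every list. The sum of the averages of the lists changes by exactly the signed sum, whose $\infty$-norm is at most $K\Lambda/2^k$. Repeat until every list has one point. The total change is at most $K\Lambda(2^{-k}+\dots+2^{-1})\le K\Lambda$.
\end{proof}

Given $f\in[0,1]^h$, apply Lemma~\ref{lem:select} with $V_t=\{\zero,\xi_t\}$ and $v_t=f_t\xi_t$. We obtain a set $T\subseteq[h]$ with $\sum_{t\in T}\xi_t\le\sum_tf_t\xi_t+KR\one$. Each $\xi_t$ is acceptable, so $x$ is $(KR,h)$-roundable. Theorem~\ref{thm:convex} follows from Lemmas~\ref{lem:core} and~\ref{lem:basic}(b). \qed

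\section{Lower Bounds on Coalition Size}\label{sec:lower}

Both constructions in this section force a blocking coalition to spread its members almost evenly over many types. No type then has enough members to exploit the gains that a fractional coalition could obtain.

\subsection{Proof of Theorem~\ref{thm:main}(b)}

We first construct an economy with $\alpha=1$, and rescale it at the end. Let $m$ be the largest even integer with $m\le\min\{h,\sqrt{2\ell}\}$. Then
\[
2\le m<\ell,\qquad m\ge\tfrac12\min\{h,\sqrt\ell\},\qquad m^2\le2\ell\le\kappa.
\]
Put $V=1/10$, $s=V/(2m)$ and $\eta=m/(8\kappa)$, so that $m\eta\le1/8$.

\medskip
\noindent{\bf The economy.} Goods $1,\dots,m$ are \emph{major} and the others are \emph{minor}. Let $\zeta$ be the bundle that holds $1/(\ell-m)$ of each minor good and nothing else. Types $1,\dots,m$ and the major goods are indexed cyclically, and the words ``odd'' and ``even'' refer only to these indices. Set
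\[
\begin{array}{lll}
t\text{ odd:}&\omega_t=se_{t+1},&x_t=se_t+\eta V\zeta,\\[2pt]
t\text{ even:}&\omega_t=se_{t+1}+\eta V\zeta,\qquad&x_t=se_t,\\[2pt]
t>m:&\omega_t=\zero,&x_t=\zero.
\end{array}
\]
Then $x$ is an allocation. Define $w_t\in\R^\ell$ by $w_{t,t}=2m$ for $t\le m$, by $w_{t,j}=2$ for $t$ even and $j$ minor, and by $w_{t,j}=1$ in all other cases. Let $\Psi(v)=\|v\|^2/2$ for $\|v\|\le3$, and $\Psi(v)=3\|v\|-9/2$ otherwise. This function is nonnegative, convex and continuously differentiable, and $\|\nabla\Psi\|\le3$. The utilities are
\[
u_t(y)=4w_t\cdot y-\Psi(y-x_t)+\Psi(x_t).
\]

Each $u_t$ is concave and continuously differentiable, and all its partial derivatives are at least $1$. Since $\|w_t\|^2\le4m^2+4\ell\le12\ell$, it is $16\sqrt\ell$-Lipschitz. It is $1$-strongly concave within distance $3$ of $x_t$. As $\|x_t\|,\|\omega_t\|\le V$, this covers the ball of radius $2$ around $\omega_t$. Finally $u_t(\zero)=0$ and
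\[
u_t(\Omega)\le4(2ms+ms+m\eta V)+V^2/2<0.7,
\]
so the utilities are normalized.

\medskip
\noindent{\bf No small coalition blocks.} Suppose that a coalition with $\beta_t$ members of type $t$ blocks, where $\sum_t\beta_t\le\kappa$. For $t\le m$ put $d_t=\beta_t-\beta_{t-1}$, cyclically, and
\[
\pi_t=\begin{cases}1/4&\text{if }d_t<0,\\ 1&\text{if }d_t\ge0\text{ and $t$ is odd},\\ 1/2&\text{if }d_t\ge0\text{ and $t$ is even}.\end{cases}
\]
Let the vector $P$ give the price $2m\pi_j\ge1$ to major good $j$, and the price $1$ to every minor good. Then $P\ge\pi_tw_t$ for every $t\le m$.

Because $\Psi\ge0$, the bundle $y$ that a member of type $t$ receives satisfies $w_t\cdot y>w_t\cdot x_t$. Hence $P\cdot y>\pi_tV(1+\eta)$ if $t$ is odd, $P\cdot y>\pi_tV$ if $t$ is even, and $P\cdot y>0$ if $t>m$. The endowments are worth $\pi_{t+1}V$, $\pi_{t+1}V+\eta V$ and $0$ in the three cases. Summing over the coalition and dividing by $V$ gives
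\begin{equation}\label{eq:block}
\sum_{t\le m}\pi_td_t<\eta\sum_{t\text{ odd}}(\beta_{t-1}-\pi_t\beta_t).
\end{equation}

Let $T$ be the sum of the positive $d_t$. The negative $d_t$ sum to $-T$, so the left side of~\eqref{eq:block} is at least $T/2-T/4=T/4$.

On the right side, the terms with $d_t\ge0$ are nonpositive. There are at most $T$ other terms, because the $d_t$ are integers, and each of them is at most $\beta_{t-1}$. Moreover
\[
\max_{t\le m}\beta_t\le\min_{t\le m}\beta_t+T\le\kappa/m+T.
\]
So these terms sum to at most $\min\{\kappa,\,T(\kappa/m+T)\}$. This minimum is at most $2T\kappa/m$: use its first entry if $T\ge m$, and use $T<m\le\kappa/m$ otherwise. The right side of~\eqref{eq:block} is therefore at most $2\eta T\kappa/m=T/4$, a contradiction. Thus $x$ is in the $\kappa$-core of every replica.

\medskip
\noindent{\bf The gap is large.} Consider the bundles and weights
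\[
\begin{array}{lll}
t\text{ odd:}&y_t=(1+1.2\eta)se_t,&a_t=1,\\[2pt]
t\text{ even:}&y_t=(1-1.6\eta)se_t+0.9\eta V\zeta,\qquad&a_t=1+1.4\eta,
\end{array}
\]
with $a_t=0$ for $t>m$. For every $t\le m$ we have $w_t\cdot(y_t-x_t)=0.2\eta V$ and $\|y_t-x_t\|\le2\eta V$. Hence $u_t(y_t)-u_t(x_t)\ge0.8\eta V-2\eta^2V^2>0$, and $y_t-\omega_t$ is acceptable. The coordinates of $\sum_{t\le m}a_t(y_t-\omega_t)$ are
\[
\begin{array}{ll}
\text{odd major good:}&(1+1.2\eta)s-(1+1.4\eta)s=-0.2\eta s,\\[2pt]
\text{even major good:}&(1+1.4\eta)(1-1.6\eta)s-s\le-0.2\eta s,\\[2pt]
\text{minor good:}&-\dfrac m2(1+1.4\eta)\dfrac{0.1\eta V}{\ell-m}\le-\dfrac{m\eta V}{20\ell}.
\end{array}
\]
Since $m^2\le2\ell$, we have $0.2\eta s=\eta V/(10m)\ge m\eta V/(20\ell)$. Also $\sum_ta_t\le5m/4$. Lemma~\ref{lem:basic}(c) gives
\[
G(x)\ge\frac{\eta V}{25\ell}=\frac{m}{2000\,\ell\kappa}\ge\frac{\min\{h,\sqrt\ell\}}{4000\,\ell\kappa}.
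\]

\noindent{\bf Rescaling.} Divide all endowments and bundles by $\sqrt\alpha$, and replace $u_t(y)$ by $u_t(\sqrt\alpha\,y)$. The new utilities are normalized, $\lambda$-Lipschitz with $\lambda=16\sqrt{\alpha\ell}$, and $\alpha$-strongly concave within distance $r=2/\sqrt\alpha$ of the endowments. From $2\ell<\Gamma/4000$ we get $\ep/h<1/(8000\,\ell\sqrt{\alpha\ell})$. Hence $\ep\lambda\ell/h<1$ and $\alpha r^2=4\ge2+2\ep\lambda\ell/h$, as required.

Rescaling preserves the $\kappa$-core and divides the gap by $\sqrt\alpha$. So $G(x)\ge\frac{\Gamma}{4000\kappa}\cdot\frac\ep h>\frac\ep h$, and $x$ is not $\ep$-Walrasian. \qed

\subsection{Economies with Convex Preferences}

The next result shows that Theorem~\ref{thm:convex} is tight up to a constant factor. It also shows that the Euclidean norm in that theorem cannot be replaced by $\|\cdot\|_q$ for any $q>2$. Hadamard matrices play the same role here as in the classical lower bounds for discrepancy~\cite{S}.

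\begin{theorem}\label{thm:hadamard}
Let $m\ge2$ be a power of two, and let $\kappa\ge m^2$. There is an economy with $2m$ types, $3m$ goods and continuous, concave, monotone utilities, and an allocation $x$ in the $\kappa$-core of every replica, such that $\|\xi_t\|_\infty\le1$ for all $t$ and
\[
G(x)\ge\frac{\sqrt m}{8\kappa}\ge\frac{R}{14\kappa}.
\]
\end{theorem}

\begin{proof}
Let $H$ be an $m\times m$ matrix with entries $\pm1$ and orthogonal columns $H_1,\dots,H_m$. Split the goods into three blocks of size $m$, and put $v_t=(H_t,-H_t,\zero)$ and $o_t=(\zero,\zero,e_t-\one/m)$. The types are $t^+$ and $t^-$ for $t\in[m]$, each with endowment $\omega=2\cdot\one$. Their net trades are $\xi_{t^+}=v_t+o_t$ and $\xi_{t^-}=-v_t$. These sum to zero, and $R\le\sqrt{3m}$. Put $\theta=m/(4\kappa)\le1/8$ and
\[
L_{t^+}=\{\xi_{t^+}-s(v_t+\one/\sqrt m):0\le s\le\theta\},\qquad L_{t^-}=\{\xi_{t^-}\}.
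\]
For each type $i$ let $u_i(y)=\max_{z\in L_i}\min_j(y-\omega-z)_j$. This function is continuous and monotone, and it is concave because $L_i$ is convex. Each $v_t+\one/\sqrt m$ has a negative coordinate, so $u_i(x_i)=0$ for every $i$. Every trade in $L_i$ is acceptable.

Suppose that a coalition of size at most $\kappa$, with $\beta_t^\pm$ members of type $t^\pm$, blocks. Each member's new trade is $\gg$ some point of that member's set $L_i$. Summing over the coalition gives
\[
\sum_tc_tv_t+\sum_t\beta^+_to_t\ll B\one,\qquad\text{where }c_t=\beta_t^+-\beta_t^--s_t,\quad B=\frac1{\sqrt m}\sum_ts_t,
\]
for some numbers $0\le s_t\le\theta\beta_t^+$. Note that $B\le\theta\kappa/\sqrt m=\sqrt m/4\le\kappa/m$. The third block of goods gives $\beta_t^+<\kappa/m+B\le2\kappa/m$. Hence $s_t\le1/2$, and so $|c_t|\ge s_t$. The first two blocks give $\|Hc\|_\infty<B$. But
\[
\|Hc\|_\infty\ge\frac{\|Hc\|}{\sqrt m}=\|c\|\ge\Bigl(\sum_ts_t^2\Bigr)^{1/2}\ge B,
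\]
a contradiction.

Finally, give weight $1$ to each trade $\xi_{t^+}-\theta(v_t+\one/\sqrt m)$ and weight $1-\theta$ to each trade $\xi_{t^-}$. The weighted sum is $-\theta\sqrt m\,\one$, and the total weight is at most $2m$. Lemma~\ref{lem:basic}(c) gives $G(x)\ge\theta/(2\sqrt m)=\sqrt m/(8\kappa)$.
\end{proof}

\section{Smooth Preferences and Economies without Replicas}\label{sec:ext}

\subsection{Smooth Interior Allocations}

The allocation in Theorem~\ref{thm:main}(b) lies on the boundary of the consumption set. At a smooth interior allocation the rounding error can be shared among many consumers, and it then has only a second-order cost. The result is an explicit, small-coalition counterpart of Anderson's quadratic convergence~\cite{A87}.

Call $x$ \emph{$\tau$-smooth} if, for each $t$, the set $A_t$ contains a closed Euclidean ball of radius $\tau$ that contains $\xi_t$. This holds if the ball of radius $2\tau$ around $x_t$ lies in $\R^\ell_+$, the gradient of $u_t$ is $L$-Lipschitz on it, and $0<L\tau\le\|\nabla u_t(x_t)\|$. Indeed, let $\nu$ be the unit vector along $\nabla u_t(x_t)$. If $\|v-\tau\nu\|\le\tau$, then $\|v\|^2\le2\tau\,\nu\cdot v$, and so $u_t(x_t+v)-u_t(x_t)\ge(\|\nabla u_t(x_t)\|-L\tau)\,\nu\cdot v\ge0$.

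\begin{theorem}\label{thm:smooth}
Let the utilities be monotone and quasiconcave, and put $d=\min\{h,\ell\}$ and $R=\max_t\|\xi_t\|$. If $x$ is $\tau$-smooth and in the $\kappa$-core of $\Econ^n$, where $n\ge\kappa\ge\max\{8h,\,2\sqrt d\,R/\tau\}$, then
\[
G(x)\le\frac{3dR^2}{\tau\kappa^2}.
\]
\end{theorem}

\begin{proof}
Put $N=\lfloor\kappa/(2h)\rfloor$, so that $3\kappa/8\le Nh\le\kappa/2$. Put $\Lambda=Nh\tau$ and $\sigma^2=dR^2/4$. The hypothesis on $\kappa$ gives $\theta:=\sigma^2/\Lambda^2\le1$.

Let the ball in $A_t$ have center $\xi_t+c_t$, where $\|c_t\|\le\tau$, and put $C=N\sum_tc_t$. Then $\|C\|\le\Lambda$. Since $\sum_t\xi_t=\zero$, every point within distance $\Lambda$ of $C$ is a sum of $Nh$ acceptable trades, $N$ of each type.

Fix $f\in[0,1]^h$, and let $b$ be a vertex of $\{b\in[0,1]^h:\sum_tb_t\xi_t=\sum_tf_t\xi_t\}$. At most $d$ coordinates of $b$ are fractional. Let $X_t\in\{0,1\}$ be independent with means $b_t$, and put $Y=\sum_t(X_t-b_t)\xi_t$. Then $\mathbb EY=\zero$ and $\mathbb E\|Y\|^2\le\sigma^2$, so
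\[
\mathbb E\|Y+(1-\theta)C\|^2\le\theta\Lambda^2+(1-\theta)^2\Lambda^2\le\Lambda^2.
\]
For some outcome, therefore, $\theta C-Y$ is within distance $\Lambda$ of $C$, and so is a sum of $Nh$ acceptable trades. Together with the trades $\xi_t$ for which $X_t=1$, these sum to
\[
\sum_tf_t\xi_t+\theta C\le\sum_tf_t\xi_t+\theta\Lambda\one.
\]
Thus $x$ is $(\sigma^2/\Lambda,\,h+Nh)$-roundable. Since $\kappa-2h-Nh\ge\kappa/4$, Lemma~\ref{lem:core} gives $G(x)\le4\sigma^2/(\Lambda\kappa)\le8dR^2/(3\tau\kappa^2)$.
\end{proof}

For small $\ep$, coalitions of size $O(R\sqrt{dh/(\tau\ep)})$ therefore suffice at such allocations. Appendix~\ref{app:example} shows that the exponent of $\ep$ cannot be improved.

\subsection{Economies without Replicas}

We now work in $\Econ$ itself. All $h$ consumers may differ, and preferences need not be convex. In place of convexity we assume that acceptable trades can be taken to be bounded. The guarantee then covers all consumers apart from a number that does not grow with the economy.

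\begin{theorem}\label{thm:general}
Let the utilities be monotone, and let $x$ be in the $\kappa$-core of $\Econ$, where $h\ge\kappa\ge9$. Suppose that, for some $\bar R>0$, every $z\in A_t$ satisfies $z\ge z'$ for some $z'\in A_t$ with $\|z'\|\le\bar R$. Then there is $p\in\Delta$ such that
\[
\sum_{t\in S}g_t(p)\le16\bar R\qquad\text{for every }S\subseteq[h]\text{ with }|S|\le\kappa-8.
\]
In particular, fewer than $\kappa-8$ consumers have a gap above $16\bar R/(\kappa-8)$, and the average of $\max\{g_t(p),0\}$ over all consumers is at most $16\bar R/(\kappa-8)$.
\end{theorem}

\begin{proof}
Let $W=\{a\in[0,1]^h:\sum_ta_t\le\kappa-8\}$. Suppose that $\sum_ta_tz_t\ll-16\bar R\one$ for some $a\in W$ and $z_t\in\cvh(A_t)$. By lowering the points in each convex combination, we may assume that $z_t\in\cvh(A_t')$, where $A'_t=\{z\in A_t:\|z\|\le\bar R\}$. The sets
\[
V_t=\{\zero\}\cup\{(z,\sqrt3\,\bar R):z\in A_t'\}\subseteq\R^{\ell+1}
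\]
have diameter at most $2\bar R$, and $a_t(z_t,\sqrt3\,\bar R)\in\cvh(V_t)$. Apply Lemma~\ref{lem:select}, and let $T$ be the set of consumers whose selected point is nonzero.

The first $\ell$ coordinates show that the members of $T$ have acceptable trades with sum at most $\sum_ta_tz_t+2K\bar R\one\ll\zero$. The last coordinate shows that $|T|\le\kappa-8+2K/\sqrt3<\kappa+1$. So $T$ has at most $\kappa$ members and blocks $x$, a contradiction.

Hence Lemma~\ref{lem:sep} applies, and we take $a$ to be the indicator vector of $S$. The last two claims follow by taking $S$ to consist of the consumers with the largest positive gaps.
\end{proof}

For example, suppose that each $u_t$ is $\alpha$-strongly concave on the bundles of norm at most $\rho$, with $u_t(\zero)\ge0$ and $u_t(x_t)<1$. As in Lemma~\ref{lem:sc}, every bundle of norm $\rho$ has utility at least $1$. So $\|\omega_t\|<\rho$ by individual rationality, and an acceptable bundle of norm above $\rho$ remains acceptable when scaled down to norm $\rho$. Two nonnegative vectors of norm at most $\rho$ are within distance $\sqrt2\,\rho$ of each other. Theorem~\ref{thm:general} therefore applies with $\bar R=2/\sqrt\alpha$, whatever the numbers of consumers and goods.

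\appendix
\section{A Smooth Example with a Quadratic Gap}\label{app:example}

Take two types with $u_1(y)=u_2(y)=u(y)=\sqrt{y_1y_2}$, $\omega_1=(1,0)$ and $\omega_2=(0,1)$. Given $\kappa\ge1$, put $\eta=1/(4\kappa)$, $x_1=(\frac12+\eta)\one$ and $x_2=(\frac12-\eta)\one$. Then $R\le1$. The bundles stay in a fixed compact subset of the open orthant, so $x$ is $\tau$-smooth for some $\tau>0$ that does not depend on $\kappa$.

Consider a coalition with $a$ members of type $1$ and $b$ members of type $2$, where $1\le a+b\le\kappa$. Since $u$ is superadditive, the coalition can attain a total utility of at most $\sqrt{ab}$. Under $x$ its total utility is $(a+b)/2-\eta(b-a)$. Because $b-a$ is an integer,
\[
\frac{a+b}2-\sqrt{ab}=\frac{(b-a)^2}{2(\sqrt a+\sqrt b)^2}\ge\frac{(b-a)^2}{4\kappa}\ge\eta(b-a).
\]
So the coalition does not block, and $x$ is in the $\kappa$-core of every replica.

At prices $p\in\Delta$, the infimum cost of the utility level $U$ is $2U\sqrt{p_1p_2}$. Hence $g_1(p)=p_1-(1+2\eta)\sqrt{p_1p_2}$ and $g_2(p)=p_2-(1-2\eta)\sqrt{p_1p_2}$. Using $(p_1-p_2)^2+4p_1p_2=1$ and the Cauchy--Schwarz inequality,
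\begin{align*}
(\tfrac12-\eta)g_1(p)+(\tfrac12+\eta)g_2(p)
&=\tfrac12-\eta(p_1-p_2)-(\tfrac12-2\eta^2)\cdot2\sqrt{p_1p_2}\\
&\ge\tfrac12-\sqrt{\tfrac14-\eta^2+4\eta^4}\ \ge\ \eta^2-4\eta^4\ \ge\ \tfrac34\eta^2.
\end{align*}
Therefore $G(x)\ge3/(64\kappa^2)$, which matches the rate in Theorem~\ref{thm:smooth}.

\end{document}
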